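\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The best zero-density estimate from band-limited statistics]{The best zero-density estimate that follows\\ from band-limited statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
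\subjclass[2020]{Primary: 11M26, 11M50; Secondary: 60B20, 42A70. \\ \indent \textit{Keywords and phrases}: Riemann zeta-function, critical line, zero density, $n$-level correlations, mollifier, Schur polynomials.}

\begin{abstract}
The largest proportion of zeros that can leave the critical line without altering any correlation or mollified moment of bandwidth $B$ is determined asymptotically in the unitary model of the Riemann zeta-function. For the zeros with $|\beta-\frac12|\ge a/(B\log T)$ it is
\[
\bigg(\frac{4a^3}{3(\sinh 2a-2a)}+o(1)\bigg)\frac{1}{B^3}\qquad (B\to\infty).
\]
For fixed $B$, the best exponent $c$ in a density estimate of Selberg's type $T^{1-c(\sigma-1/2)}\log T$ is shown to be exactly $2B$. The upper bounds come from determinants of mollifiers, and the lower bounds from a quadrature applied to pairs of eigenvalues. As an application, we obtain for every $B$ a point process with a positive density of non-real points whose correlations of all orders agree with those of the sine process up to bandwidth $B$.
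\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Correlations of zeros and unitary matrices}
The known results on the local statistics of the zeros $\rho=\beta+i\gamma$ of $\zeta$ come with a restriction on frequencies. Montgomery \cite{montgomery} evaluated the pair correlation for test functions whose Fourier transform is supported in $(-1,1)$. Hejhal \cite{hejhal} treated triples, and Rudnick and Sarnak \cite{rs} treated $n$-tuples for every $n$, with frequencies in a region contained in the cube $(-1,1)^n$. In each case the answer is the one given by the eigenvalues of a large random unitary matrix, that is, by the sine process.\\

Moments are subject to a restriction of the same nature. They are modeled by moments of the characteristic polynomial \cite{ks}, and they can be computed after a twist by a Dirichlet polynomial of length $T^\theta$ as long as $\theta$ is small enough. In both settings the restriction is measured by one number, which we shall call the bandwidth.\\

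Lagarias and Rodgers \cite{lr1,lr2} and Tao \cite{tao} asked how much such information determines. They showed that it does not determine the spacings, because there is a process on the half-integers which has all the correlations of bandwidth one of the sine process. Their examples have real and simple points, so they place no limit on what can be proved about the horizontal distribution of the zeros. That limit is the subject of this paper.

\subsection{Statistics of bounded degree}
As in \cite{tao}, we work with finitely many points, so that all the identities are exact. Fix $N\ge2$. A \emph{configuration} is a multiset $\{z_1,\dots,z_N\}$ of non-zero complex numbers which is invariant under $z\mapsto z^*:=1/\bar z$. This symmetry stands for the functional equation, and the unit circle stands for the critical line. We write $z_j=e^{i\theta_j}$ with $\theta_j\in\C/2\pi\Z$, and we call $|\imag\theta_j|$ the \emph{depth} of $z_j$.

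The circular unitary ensemble (CUE) is the measure on configurations with real $\theta_j$ whose density is $D/N!$, where
\[
D(\theta_1,\dots,\theta_N):=\prod_{j<k}4\sin^2\frac{\theta_j-\theta_k}{2}.
\]
Here and below, integrals over $\TT=\R/2\pi\Z$ and its powers are taken with respect to the Haar measure of total mass one.\\

A \emph{statistic of degree $K$} is a symmetric Laurent polynomial in $z_1,\dots,z_N$ in which every exponent lies in $[-K,K]$. An \emph{ensemble of degree $K$} is a probability measure on configurations under which every statistic of degree $K$ is integrable and has the same mean as in the CUE. The dictionary with $\zeta$ is
\[
N\longleftrightarrow\log T,\qquad \textnormal{depth}\longleftrightarrow|\beta-\tfrac12|,\qquad B=K/N\longleftrightarrow\textnormal{bandwidth}.
\]
The definition covers the following quantities.
\begin{itemize}
\item All $n$-level correlation sums, for all $n$, with frequencies in $[-B,B]^n$.
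\item All mollified moments $|VM|^{2k}$ with $k(\theta N+1)\le K$. Here $V$ is any linear combination of values and derivatives of the characteristic polynomial, and $M$ is any symmetric polynomial of total degree at most $\theta N$. The latter is the analogue of a Dirichlet polynomial of length $T^\theta$.
\end{itemize}

\subsection{Motivation and the extremal problem}
Let $\kappa$ be the lower asymptotic proportion of zeros on the critical line. Selberg \cite{selberg42} proved that $\kappa>0$, Levinson \cite{levinson} that $\kappa>\frac13$, and Conrey \cite{conrey} that $\kappa>\frac25$, all by means of mollifiers. Recently Alp\"oge and Furman \cite{af} showed that the pair correlation alone gives $\kappa>0.6725$. Lamzouri \cite{lamzouri} found another proof, and Knausg{\aa}rd \cite{knausgard} has raised the constant to $0.6735$.\\

Away from the line, Selberg \cite{selberg46} proved that the number of zeros with $\beta\ge\sigma$ and $0<\gamma\le T$ is
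\begin{equation}\label{density}
\ll T^{1-c(\sigma-1/2)}\log T
\end{equation}
with $c=\frac14$, and Jutila \cite{jutila} obtained every $c<1$. The value $c=2$ corresponds to the density hypothesis.\\

Unbounded bandwidth would settle these matters. Farmer \cite{farmer} showed that arbitrarily long mollifiers give $\kappa=1$, see also Bettin and Gonek \cite{bg}. For bounded bandwidth, limitations have been established for particular arguments. Radziwi\l\l\ \cite{radziwill} bounded the mollified second moment from below, and Carneiro, Chandee, Littmann and Milinovich \cite{cclm} solved the extremal problem behind the constant $0.6725$, see \cite[Remark 3.4]{lamzouri}. These results do not say what could be gained by using correlations and moments of all orders together.\\

To formulate the question, let $X_\eta$ be the number of points of depth at least $\eta$ when $\eta>0$. Let $X_0$ be the number of points which are off the unit circle or multiple. Points are always counted with multiplicity. Set
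\[
\Delta(N,K,\eta):=\sup\E X_\eta,
\]
where the supremum runs over the ensembles of degree $K$. This is the best upper bound for $\E X_\eta$ that the statistics of degree $K$ imply. Lastly, define
\[
\Phi(a):=\frac{4a^3}{3(\sinh2a-2a)},\qquad\Phi(0):=1.
\]

\begin{theorem}\label{main}
Let $A\ge0$. For all integers $K\ge N\ge2$ and all $0\le a\le A$ one has, with $B=K/N$,
\[
\Delta\Big(N,K,\frac aK\Big)=\big(\Phi(a)+O_A(B^{-1/4})\big)\frac{N^2(N^2-1)}{K^3}.
\]
\end{theorem}

Thus, for large $N$ and $B$, the statistics of bandwidth $B$ place all but a proportion $(1+o(1))B^{-3}$ of the zeros on the critical line, and they can do no more. The second result keeps $B$ fixed and lets the depth grow.

\begin{theorem}\label{exponent}
Fix $B>0$ and let $K=\lceil BN\rceil$. For all $y\ge0$ one has
\[
\frac{e^{-2By}}{(1+y)^2}\ll_B\liminf_{N\to\infty}\frac{\Delta(N,K,y/N)}{N}\le\limsup_{N\to\infty}\frac{\Delta(N,K,y/N)}{N}\ll_Be^{-2By}.
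\]
\end{theorem}

Since $y$ corresponds to $(\sigma-\frac12)\log T$, the best exponent in \eqref{density} is $c=2B$. In particular, bandwidth one cannot take us past the density hypothesis. The lower bounds carry over to the setting of \cite{lr1,lr2}.

\begin{corollary}\label{process}
Let $B>0$ and $y>0$. There is a point process on $\R\cup(\R\pm\frac{iy}{2\pi})$, stationary under real translations and almost surely symmetric under conjugation, with the following properties. Its non-real points have intensity $\gg_B(1+y)^{-2}e^{-2By}$. For every $n\ge1$ and every Schwartz function $f$ on $\R^n$ with $\widehat f$ supported in $[-B,B]^n$, continued analytically to $\C^n$, its points $\gamma_j$ satisfy
\begin{equation}\label{sine}
\E\sum_{j_1,\dots,j_n\ \mathrm{distinct}}f(\gamma_{j_1},\dots,\gamma_{j_n})=\int_{\R^n}f(x)\det\bigg(\frac{\sin\pi(x_j-x_k)}{\pi(x_j-x_k)}\bigg)_{j,k\le n}dx.
\end{equation}
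\end{corollary}

The lower bounds are proved in \S3 and \S4. We sort the eigenvalues at random into classes, and we apply a quadrature to each class that has exactly two members. The quadrature is of the kind found in the Chebyshev--Markov theory of maximal masses \cite{kn}.

The upper bounds are proved in \S5 and \S6. An $m\times m$ determinant of mollifiers detects $m$ given zeros wherever the remaining ones may be, and its mean square is computed with Schur polynomials. For this use of Schur polynomials see Bump and Gamburd \cite{bump}, and Borodin, Olshanski and Strahov \cite{bos}.

\begin{remark}
These are theorems about what the statistics imply, and they give no new bound for the zeros of $\zeta$ itself. The model retains main terms at the scale of the mean spacing, and it does not see the size of error terms. It also grants more than is known for $\zeta$ at $B=1$, which only strengthens the lower bounds.
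\end{remark}

\section{Preliminary tools}
For an integer $d\ge1$ and $v\ge0$ let
\[
\tau_d(v):=\frac{\sinh dv}{\sinh v}=\sum_{j=0}^{d-1}\cosh\big((d-1-2j)v\big).
\]
This is non-decreasing in $d$ and in $v$, and it satisfies $d\le\tau_d(v)\le d\cosh dv$ as well as $0\le\tau_d'(v)\le d\,\tau_d(v)$. Two sums will appear throughout, namely
\[
S_n(v):=\sum_{\substack{1\le d\le n\\ d\equiv n\ (2)}}\tau_d(v)^2,\qquad W_N(v):=\sum_{0\le q<p<N}\tau_{p-q}(v)^2.
\]
The sum $S_n$ increases with $n$, and
\begin{equation}\label{atzero}
S_n(0)=\frac{n(n+1)(n+2)}{6},\qquad W_N(0)=\frac{N^2(N^2-1)}{12}\le W_N(v)\le W_N(0)\cosh^2Nv.
\end{equation}
Comparison with integrals shows that, for $0\le a\le A$ and for fixed $y$,
\begin{equation}\label{riemann}
S_n\Big(\frac an\Big)=\frac{n^3}{6\Phi(a)}\Big(1+O_A\Big(\frac1n\Big)\Big),\qquad \lim_{N\to\infty}\frac{W_N(y/N)}{N^4}=\frac{\sinh^2y-y^2}{4y^4}.
\end{equation}
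The function $\Phi$ is smooth and positive. Hence, if $|n-K|\le\varepsilon K$ with $1/K\le\varepsilon\le\frac12$, then
\begin{equation}\label{ratio}
\frac{2W_N(0)}{S_n(a/K)}=\big(\Phi(a)+O_A(\varepsilon)\big)\frac{N^2(N^2-1)}{K^3}.
\end{equation}

We shall use the following classical results.
\begin{enumerate}
\item (Gaudin and Mehta \cite{mehta}.) Let $\varphi_1,\dots,\varphi_n$ be orthonormal on $\TT$. Then $|\det\varphi_j(\theta_k)|^2/n!$ is a probability density, and its correlation functions are the determinants formed with the kernel $\sum_j\varphi_j(\theta)\overline{\varphi_j(\theta')}$. In particular
\begin{equation}\label{twopoint}
\frac{1}{(N-2)!}\int_{\TT^{N-2}}D\,d\theta_3\cdots d\theta_N=\sum_{0\le q<p<N}4\sin^2\frac{(p-q)(\theta_1-\theta_2)}{2}.
\end{equation}
\item (Luk\'acs \cite[Theorem 1.21.1]{szego}.) A polynomial in $t$ of degree at most $2M$ which is non-negative on $[-1,1]$ can be written as $p(t)^2+(1-t^2)q(t)^2$, with $p$ and $q$ real and $\deg p\le M$.
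\item (The large sieve \cite{sieve}.) Let $P$ be a trigonometric polynomial whose frequencies lie among $n$ consecutive integers. If the points $x_\nu\in\TT$ are at least $\delta$ apart, then
\[
\sum_\nu|P(x_\nu)|^2\le\Big(n+\frac{2\pi}{\delta}\Big)\int_\TT|P|^2.
\]
\end{enumerate}

Finally, for a set $\bk=\{k_1<\dots<k_m\}$ of non-negative integers, we write
\[
s_\bk(a_1,\dots,a_m):=\frac{\det(a_p^{k_q})}{\det(a_p^{q-1})}
\]
for the Schur polynomial. It has non-negative coefficients and it is homogeneous of degree $d(\bk)\le mk_m$. Its degree in each variable is $k_m-m+1$. Its value at $\mathbf 1=(1,\dots,1)$ is $\prod_{p<q}(k_q-k_p)/(q-p)$, which does not change when $\bk$ is translated.

\begin{lemma}\label{dimension}
Let $\Sigma_m(L)$ be the sum of $s_\bk(\mathbf 1)^2$ over the $m$-element sets $\bk\subset[0,L)$. If $m\le N\le L$, then $\Sigma_m(N)/\Sigma_m(L)\le(N/L)^{m^2}$.
\end{lemma}
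\begin{proof}
By the Cauchy--Binet formula, $\Sigma_m(L)$ is a constant depending on $m$ times the Gram determinant of $1,t,\dots,t^{m-1}$ on $\{0,\dots,L-1\}$. The norms of the discrete Chebyshev polynomials \cite[\S2.8]{szego} then give
\[
\Sigma_m(L)=c_m\prod_{p=0}^{m-1}\bigg(L\prod_{d=1}^p(L^2-d^2)\bigg).
\]
The claim follows from $(N^2-d^2)/(L^2-d^2)\le N^2/L^2$.
\end{proof}

\section{Constructing an ensemble}
We first move mass off the circle when there are only two points. The lemma carries a weight $u$, which will be needed in the general case.

\subsection{The case $N=2$}
\begin{lemma}\label{twobody}
Let $u$ be a real trigonometric polynomial of degree at most $b$. Let $M\ge0$ be an integer, let $n=M+2b+1$, and let $\eta\ge0$. Denote by $\alpha$ the image of the measure
\[
\frac{2}{S_n(\eta)}|u(x+i\eta)|^4\,dx\quad\textnormal{on }\TT
\]
under $x\mapsto(x+i\eta,x-i\eta)$. There is a positive measure $\nu$ on $\TT^2$ such that
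\begin{equation}\label{quadrature}
\int_{\TT^2}g(\theta_1,\theta_2)\,4\sin^2\frac{\theta_1-\theta_2}{2}\,u(\theta_1)^2u(\theta_2)^2\,d\theta_1d\theta_2=\int g\,d(\alpha+\nu)
\end{equation}
for every symmetric trigonometric polynomial $g$ of degree at most $M$ in each variable.
\end{lemma}
\begin{proof}
By linearity we may assume that $g$ is real on $\TT^2$. Let $I(g)$ be the left-hand side of \eqref{quadrature}. It is enough to show that $\int g\,d\alpha\le I(g)$ whenever $g\ge0$ on $\TT^2$. Indeed, a positive functional on a subspace of $C(\TT^2)$ containing the constants is represented by a positive measure, by the Hahn--Banach theorem.

The substitution $\theta_1=x+r$, $\theta_2=x-r$ preserves the Haar measure. Fix $x$. Both $g(x+r,x-r)$ and $u(x+r)u(x-r)$ are even in $r$, so they are real polynomials in $t=\cos r$, of degrees at most $2M$ and $2b$. We write the first as $p^2+(1-t^2)q^2$ and call the second $U$. Next, expand
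\[
(pU)(\cos r)=\sum_{d=1}^nh_d\frac{\sin dr}{\sin r}.
\]
Let $E_1$ and $E_2$ be the sums of $h_d\tau_d(\eta)$ over the odd and the even $d$. Then $(pU)(\pm\cosh\eta)=E_1\pm E_2$.

Set $G(x)=g(x+i\eta,x-i\eta)|u(x+i\eta)|^4$. We evaluate at $r=i\eta$ and $r=\pi+i\eta$, where $1-t^2\le0$, and apply Cauchy's inequality. This yields
\begin{align*}
G(x)+G(x+\pi)&\le2(E_1^2+E_2^2)\le2S_n(\eta)\sum_dh_d^2=S_n(\eta)\int_\TT(pU)(\cos r)^2\,4\sin^2r\,dr\\
&\le S_n(\eta)\int_\TT g(x+r,x-r)U(\cos r)^2\,4\sin^2r\,dr.
\end{align*}
Integration over $x$ gives $2\int G\le S_n(\eta)I(g)$, as required.
\end{proof}

For $N=2$ we take $u=1$ and $M=K$. Then $\frac12(\alpha+\nu)$ is an ensemble of degree $K$, and
\begin{equation}\label{casetwo}
\Delta(2,K,\eta)\ge\frac{2}{S_{K+1}(\eta)}.
\end{equation}

\subsection{The general case $N\ge2$}
Now there are $\binom N2$ pairs, and they cannot all be treated by Lemma \ref{twobody} because they share points. The classes below make the treated pairs disjoint.

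\begin{proposition}\label{construction}
Let $u_1,\dots,u_J$ be real trigonometric polynomials of degree at most $b$ such that $\sum_ju_j^2\le1$ and $N\int u_j^2\le1$ for each $j$. Let $\eta\ge0$ and $n=K+N+2b-1$. There is an ensemble of degree $K$, all of whose points have depth $0$ or $\eta$, for which
\[
\E X_\eta\ge\frac{2W_N(\eta)}{S_n(\eta)}\sum_{j=1}^J\Big(1-N\int_\TT u_j^2\Big)\int_\TT u_j^4.
\]
\end{proposition}
\begin{proof}
Put $\psi_j=u_j^2$ and $\psi_0=1-\sum_{j\ge1}\psi_j$. Let $\alpha_j$ and $\nu_j$ be the measures of Lemma \ref{twobody} for $u=u_j$ and $M=K+N-2$.

Consider a map $c:\{1,\dots,N\}\to\{0,\dots,J\}$. We call a class $c^{-1}(j)$ \emph{paired} if $j\ge1$ and the class has exactly two elements. Let $D_c$ be the product $D$ with the factor $4\sin^2\frac{\theta_k-\theta_l}{2}$ omitted for each paired class $\{k,l\}$. Let $\mu_c$ be the product measure which has the factor $\alpha_j+\nu_j$ on each paired class $c^{-1}(j)$, and the factor $\psi_{c(k)}(\theta_k)d\theta_k$ on each remaining coordinate. Our ensemble is
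\[
\mu:=\frac1{N!}\sum_cD_c\,\mu_c.
\]
It is carried by a compact set of configurations.

The measure $\mu$ is positive. A factor of $D_c$ involving two real points is non-negative. The factors involving a non-real point occur in complex conjugate couples, because the factor joining the two members of a conjugate pair has been omitted.

Let $F$ be a statistic of degree $K$. In the two variables of a paired class, $FD_c$ is symmetric and has degree at most $K+N-2$. We apply \eqref{quadrature} to each paired class in turn and obtain
\begin{equation}\label{undo}
\int FD_c\,d\mu_c=\int_{\TT^N}FD\prod_{k=1}^N\psi_{c(k)}(\theta_k)\,d\theta.
\end{equation}
Summing over $c$ removes the $\psi$'s. Hence $\int F\,d\mu$ is the CUE mean of $F$. The choice $F=1$ shows that $\mu$ has mass one.

To count the exceptional points, multiply out all the factors $\alpha_j+\nu_j$. Each $\alpha_j$ in a term supplies two points counted by $X_\eta$. Therefore $\E X_\eta\ge2\sum_jm_j$, where $m_j$ is the total mass of the terms that contain $\alpha_j$. We compute $m_j$ as in \eqref{undo}, applying \eqref{quadrature} to the other paired classes only. This gives
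\begin{equation}\label{mass}
m_j=\frac{1}{2(N-2)!}\iint\frac{D(\theta)}{4\sin^2\frac{\theta_1-\theta_2}{2}}\prod_{k=3}^N\big(1-\psi_j(\theta_k)\big)\,d\theta_3\cdots d\theta_N\,d\alpha_j(\theta_1,\theta_2).
\end{equation}
Without the product over $k$, the inner integral equals $(N-2)!\,W_N(\eta)$. This follows from \eqref{twopoint}, which remains valid for complex $\theta_1$ and $\theta_2$.

For fixed $\theta_2=\bar\theta_1$, the weight of $\theta_3,\dots,\theta_N$ is proportional to
\[
\prod_{k\ge3}|z_k-z_1|^4\prod_{3\le k<l}|z_k-z_l|^2.
\]
After normalization this is the density of \S2(1) for an orthonormal basis of the span of $(z-z_1)^2z^k$, $0\le k<N-2$. That span lies in the span of $1,z,\dots,z^{N-1}$, so its one-point function is at most $N$. Since $\prod_k(1-\psi_j(\theta_k))\ge1-\sum_k\psi_j(\theta_k)$, it follows that
\[
2m_j\ge\frac{2W_N(\eta)}{S_n(\eta)}\Big(1-N\int_\TT\psi_j\Big)\int_\TT|u_j(x+i\eta)|^4dx.
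\]
The last integral is at least $|\int u_j(x+i\eta)^4dx|=\int u_j^4$, and this ends the proof.
\end{proof}

\section{Specializing the weights}

\subsection{Large bandwidth}
We prove the lower bound in Theorem \ref{main}. The theorem is trivial for bounded $B$, because $0\le\Delta\le N$, so let $B$ be large. Take
\[
J=\lceil NB^{1/3}\rceil,\qquad b=\lceil NB^{2/3}\rceil.
\]
Divide $\TT$ into $J$ equal arcs $I_j$, and let $u_j$ be the convolution of the indicator function of $I_j$ with Jackson's kernel of degree at most $b$. This kernel is non-negative, it has integral one, and its first absolute moment is $O(1/b)$. Consequently
\[
u_j\ge0,\qquad\sum_ju_j=1,\qquad\int_\TT u_j^2\le\frac1J,\qquad\int_{I_j}(1-u_j)\ll\frac1b.
\]
From $u_j^4\ge1-4(1-u_j)$ we get $\sum_j\int u_j^4\ge1-O(J/b)$. The sum in Proposition \ref{construction} is therefore at least $1-O(B^{-1/3})$. Moreover $n=K(1+O(B^{-1/3}))$. By \eqref{atzero} and \eqref{ratio} we conclude that
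\begin{equation}\label{lowermain}
\Delta\Big(N,K,\frac aK\Big)\ge\big(\Phi(a)-O_A(B^{-1/3})\big)\frac{N^2(N^2-1)}{K^3}.
\end{equation}

\subsection{Fixed bandwidth}
For the lower bound in Theorem \ref{exponent} we take $J=2N$, $b<N$ and
\[
u_j(\theta)=\frac{1}{\sqrt{2N(2b+1)}}\sum_{|k|\le b}e^{ik(\theta-\pi j/N)}.
\]
Since $u_j^2$ has degree less than $2N$, we have $\sum_ju_j^2=1$. Also $\int u_j^2=1/(2N)$, and Parseval's formula gives $\int u_j^4\ge(2b+1)/(6N^2)$. Hence
\[
\E X_\eta\ge\frac{(2b+1)W_N(\eta)}{3NS_n(\eta)}.
\]
Let $\eta=y/N$ and $b=\lfloor N/(2+2y)\rfloor$, so that $n/N\to\lambda:=B+1+1/(1+y)$. By \eqref{riemann},
\begin{equation}\label{lowerfixed}
\liminf_{N\to\infty}\frac{\E X_{y/N}}{N}\ge\frac{1}{2(1+y)}\cdot\frac{\sinh^2y-y^2}{y^4}\cdot\frac{\Phi(\lambda y)}{\lambda^3}.
\end{equation}
The middle factor, defined at $y=0$ by continuity, is $\asymp(1+y)^{-4}e^{2y}$. Furthermore $\Phi(a)\asymp(1+a)^3e^{-2a}$ and $y\le\lambda y\le(B+1)y+1$. Thus the right-hand side of \eqref{lowerfixed} is $\gg_B(1+y)^{-2}e^{-2By}$.

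\section{Constructing a mollifier}
In this section we fix an arbitrary ensemble of degree $K$. Let $Z(t)=\prod_j(t-z_j)$, and let
\[
R_k(t)=\sum_{j=0}^{N-1}c_{k,j}t^j
\]
be the remainder of $t^k$ on division by $Z$. The quotient is the polynomial part of $t^k/Z(t)$. Thus $1-t^{-k}R_k(t)$ is $Z(t)$ multiplied by a truncation of the expansion of $1/Z(t)$ at infinity, and $t^{-k}R_k(t)$ is the error of this mollification.

For sets $\bk\subset[N,N+K)$ and $\bj\subset[0,N)$ of the same size, we denote by $c_{\bk,\bj}$ the corresponding minor of $(c_{k,j})$.

\begin{lemma}\label{orthonormal}
The minors $c_{\bk,\bj}$ are orthonormal in every ensemble of degree $K$.
\end{lemma}
\begin{proof}
Let $\mathbf e=(\{0,\dots,N-1\}\setminus\bj)\cup\bk$. We substitute $z_p^k=\sum_jc_{k,j}z_p^j$ in the definition of $s_{\mathbf e}(z_1,\dots,z_N)$ and find that $s_{\mathbf e}=\pm c_{\bk,\bj}$. Distinct pairs $(\bk,\bj)$ give distinct sets $\mathbf e$, and $s_{\mathbf e}$ has degree at most $K$ in each variable.

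On a configuration we have $\overline{s_{\mathbf e'}(z)}=s_{\mathbf e'}(z^{-1})$, by the symmetry $z\mapsto z^*$. Hence $s_{\mathbf e}\overline{s_{\mathbf e'}}$ is a statistic of degree $K$. Its mean is the CUE mean, which is $1$ if $\mathbf e=\mathbf e'$ and $0$ otherwise.
\end{proof}

For $\bk=\{k_1<\dots<k_m\}\subset[N,N+K)$ and $a\in\C^m$ define
\begin{equation}\label{defH}
H_\bk(a):=\frac{\det(R_{k_q}(a_p))}{\det(a_p^{q-1})}=\sum_{\bj}c_{\bk,\bj}s_\bj(a),
\end{equation}
where the second equality is the Cauchy--Binet formula. The quotient is a determinant of divided differences, so it depends on the $R_k$ only modulo $\prod_p(t-a_p)$. Therefore
\begin{equation}\label{detect}
H_\bk(a)=s_\bk(a)\qquad\textnormal{whenever }\prod_{p=1}^m(t-a_p)\textnormal{ divides }Z(t).
\end{equation}
No assumption on the other $N-m$ points is needed for this. We shall use $m=1$ for the deep points, $m=2$ for the main term, and $m\ge3$ for the clusters.

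\subsection{The linear case $m=1$}
This is the classical argument of \cite{selberg46}.

\begin{lemma}\label{deep}
If $2/K\le\eta\le1$, then $\E X_\eta\le2e^6Ke^{-2K\eta}$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil1/\eta\rceil\le K$, let $\sigma=\eta-1/K\ge\eta/2$, and set
\[
g(t)=\frac1\ell\sum_{N+K-\ell\le k<N+K}t^{-k}R_k(t).
\]
The function $1-g^2$ equals $1$ at infinity, and it vanishes at each $z_j$ with at least the multiplicity of $z_j$. Half of the points counted by $X_\eta$ satisfy $|z_j|\ge e^\eta$. Jensen's formula in $|t|\ge e^\sigma$ thus gives
\[
\frac{X_\eta}{2K}\le\int_\TT\log|1-g(e^{\sigma+ix})^2|\,dx\le\int_\TT|g(e^{\sigma+ix})|^2dx.
\]
By Lemma \ref{orthonormal}, the mean of the last integrand is
\[
\frac{1}{\ell^2}\sum_k\sum_{j<N}e^{-2\sigma(k-j)}\le\frac{e^{-2\sigma(K-\ell)}}{2\sigma\ell}.
\]
This is at most $e^6e^{-2K\eta}$, because $\frac12\le\sigma\ell\le2$.
\end{proof}

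\subsection{The quadratic case $m=2$}
Let $L\ge N$ and $\eta\ge0$. We call $x\in\TT$ a \emph{center} if $(t-e^{ix+v})(t-e^{ix-v})$ divides $Z(t)$ for some $v\in[\eta,1/L]$. Let $Y$ be the largest number of centers which are mutually at least $3/L$ apart.

\begin{lemma}\label{pairs}
For every integer $Q$ with $1\le Q\le K-3$ one has
\[
\E Y\le\frac{2Q+2N+3L}{2Q+1}\Big(1+\frac NL\Big)^2\frac{W_N(1/L)}{S_{K-Q-2}(\eta)}.
\]
\end{lemma}
\begin{proof}
For $l<k$ we have
\begin{equation}\label{schurtwo}
s_{\{l,k\}}(e^{ix+v},e^{ix-v})=e^{i(k+l-1)x}\tau_{k-l}(v).
\end{equation}
Let $h$ run over the $2Q+1$ integers with $|h-(2N+K-1)|\le Q$. For each $h$, let $d$ run over the integers $1\le d\le K-Q-1$ with $d\equiv h\pmod 2$. The sets $\bk(h,d)=\{\frac{h-d}2,\frac{h+d}2\}$ are distinct and they lie in $[N,N+K)$. Put $S^{(h)}=\sum_d\tau_d(\eta)^2\ge S_{K-Q-2}(\eta)$, and define
\[
H(x,v):=\frac{1}{2Q+1}\sum_h\frac{e^{-i(h-1)x}}{S^{(h)}}\sum_d\tau_d(\eta)\,H_{\bk(h,d)}(e^{ix+v},e^{ix-v}).
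\]
If $x$ is a center with depth $v$, then \eqref{detect}, \eqref{schurtwo} and $\tau_d(v)\ge\tau_d(\eta)$ show that $H(x,v)\ge1$.

On the other hand, we may expand $H$ by \eqref{defH} and \eqref{schurtwo}. It is a trigonometric polynomial in $x$ whose frequencies lie among $2Q+2N$ consecutive integers. For $0\le v\le1/L$, Lemma \ref{orthonormal} gives
\[
\E|H(x,v)|^2=\frac{W_N(v)}{(2Q+1)^2}\sum_h\frac{1}{S^{(h)}}\le\mathcal V:=\frac{W_N(1/L)}{(2Q+1)S_{K-Q-2}(\eta)}.
\]
Likewise $\E|\partial_vH(x,v)|^2\le N^2\mathcal V$, since $0\le\tau_d'\le N\tau_d$ for $d<N$.

At each of the $Y$ centers $x_\nu$ we have
\[
1\le|H(x_\nu,0)|+\int_0^{1/L}|\partial_vH(x_\nu,v)|\,dv.
\]
Minkowski's inequality and the large sieve now yield
\[
Y^{1/2}\le(2Q+2N+3L)^{1/2}\bigg(\|H(\cdot,0)\|_2+\int_0^{1/L}\|\partial_vH(\cdot,v)\|_2\,dv\bigg).
\]
Taking mean squares, and using Minkowski's inequality once more, we arrive at $\E Y\le(2Q+2N+3L)(1+N/L)^2\mathcal V$.
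\end{proof}

\subsection{The general case $m\ge1$}
From now on, discs are taken in the variable $\theta$.

\begin{lemma}\label{cluster}
Let $L$ be an integer with $N\le L\le K$, and let $|\imag\theta_0|\le5/L$. The probability that the disc $|\theta-\theta_0|\le1/(4mL)$ contains at least $m$ points is at most $C^m(N/L)^{m^2}$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
We may assume that $m\le N$. For $w\in\C^m$ let $a_p=e^{i(\theta_0+w_p)}$, and set
\[
H(w):=\sum_{\substack{\bk\subset[N,N+L)\\|\bk|=m}}s_\bk(\mathbf 1)e^{-i\theta_0d(\bk)}H_\bk(a).
\]
Suppose that the disc contains $m$ points, and take these as $a_1,\dots,a_m$. By \eqref{detect} and homogeneity,
\[
H(w)=\sum_\bk s_\bk(\mathbf 1)s_\bk(e^{iw_1},\dots,e^{iw_m}).
\]
Since $d(\bk)\le2mL$, each monomial here is $e^\xi$ with $|\xi|\le\frac12$, and so its real part exceeds $\frac12$. Hence $|H(w)|\ge\frac12\Sigma_m(L)$.

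Now let $w$ be any fixed point with all $|w_p|=1/(mL)$. Then $|e^{-i\theta_0d(\bk)}|\le e^{10m}$, and $|s_\bj(a)|\le e^{6m}s_\bj(\mathbf 1)$ for $\bj\subset[0,N)$. From \eqref{defH} and Lemma \ref{orthonormal} we obtain
\[
\E|H(w)|^2\le e^{32m}\Sigma_m(L)\Sigma_m(N).
\]
The function $H$ is entire. By the Poisson integral in each variable, the supremum of $|H|^2$ on $|w_p|\le1/(4mL)$ is at most $(5/3)^m$ times its average on $|w_p|=1/(mL)$. Markov's inequality bounds our probability by $4(5/3)^me^{32m}\Sigma_m(N)/\Sigma_m(L)$, and Lemma \ref{dimension} finishes the proof.
\end{proof}

\begin{lemma}\label{crowded}
Let $60N\le L\le K$, and let $n_{\mathcal D}$ be the number of points in a disc $\mathcal D$ of radius $5/L$ with real center. Then $\E(n_{\mathcal D}\mathbf 1_{n_{\mathcal D}\ge3})\ll(N/L)^9$.
\end{lemma}
\begin{proof}
Lemma \ref{cluster} with $m=3$, and with $\lfloor L/60\rfloor$ in place of $L$, gives $\PP(n_{\mathcal D}\ge3)\ll(N/L)^9$. For each $m$ we can cover $\mathcal D$ by at most $C_1m^2$ discs of radius $1/(4mL)$ centered in $\mathcal D$. If $n_{\mathcal D}\ge C_1m^3$, then one of them contains $m$ points. Therefore
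\[
\E(n_{\mathcal D}\mathbf 1_{n_{\mathcal D}\ge3})\le27C_1\PP(n_{\mathcal D}\ge3)+\sum_{m\ge3}C_1(m+1)^3\cdot C_1m^2C^m\Big(\frac NL\Big)^{m^2}\ll\Big(\frac NL\Big)^9.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \textnormal{\ref{main}}]
In view of \eqref{lowermain}, only the upper bound remains. Let $B$ be large in terms of $A$, and set
\[
\eta=\frac aK,\qquad L=\lceil NB^{1/2}\rceil,\qquad Q=\lceil NB^{3/4}\rceil.
\]
The main term has order $NB^{-3}$. We split the points $\theta$ counted by $X_\eta$ into three groups.

The first group consists of the points of depth greater than $1/L$. By Lemma \ref{deep}, its expected size is $\ll NBe^{-\sqrt B}$.

The second group consists of the other points for which the disc of radius $4/L$ about $\real\theta$ contains at least three points. Each such disc lies in one of $O(L)$ fixed discs of radius $5/L$ with real centers. By Lemma \ref{crowded}, the expected size of this group is $\ll L(N/L)^9\le NB^{-4}$.

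Every remaining point belongs to a pair $x\pm iv$ with $\eta\le v\le1/L$, where $v=0$ means a double point. No third point lies within $4/L$ of $x$. The centers of different pairs are thus at least $3/L$ apart, and the third group has at most $2Y$ points. By Lemma \ref{pairs}, \eqref{atzero} and \eqref{ratio},
\[
2\E Y\le\big(1+O(B^{-1/4})\big)\frac{2W_N(0)}{S_{K-Q-2}(a/K)}=\big(\Phi(a)+O_A(B^{-1/4})\big)\frac{N^2(N^2-1)}{K^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{exponent}}]
The lower bound follows from \eqref{lowerfixed}. The upper bound follows from Lemma \ref{deep} when $y\ge2/B$, and from $X_\eta\le N$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \textnormal{\ref{process}}]
Take the ensemble of \S4.2 with $K=\lceil BN\rceil$ and rotate it by a uniformly random angle. It is still an ensemble of degree $K$. The points $N\theta_j/(2\pi)+N\Z$ form a stationary process $\Gamma_N$ on the three lines in the statement.

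We first bound its moments. The function $F(w)=w^{-2}(1-w^{-1}\sin w)$ is entire of exponential type one. It is positive on $\R$, and it is asymptotic to $w^{-2}$ in horizontal strips. Hence $\real F(w)\gg(1+|w|^2)^{-1}$ in some strip about $\R$.

Fix $k\ge1$, and let $\varepsilon>0$ be small in terms of $k$, $B$ and $y$. The sum $\sum_{\gamma\in\Gamma_N}F(\varepsilon\gamma)$ is real, and it is at least a constant times the number of points with $0\le\real\gamma\le1$. By Poisson summation, its $k$th power is a statistic of degree at most $k\varepsilon N/(2\pi)\le K$. The CUE mean of this power is bounded independently of $N$, because the rescaled correlation functions of the CUE are at most one. Thus every moment of the number of points over a unit interval is bounded uniformly in $N$.

It follows that a subsequence of $\Gamma_N$ converges in distribution to a stationary process, symmetric under conjugation. By uniform integrability, the intensity on each line converges, so \eqref{lowerfixed} gives the stated intensity of non-real points. Since $f$ decays rapidly on our three lines in each variable, the left-hand side of \eqref{sine} converges as well.

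It remains to identify that limit. The tuples containing two translates of the same $\theta_j$ have two points at distance at least $N$, and so they contribute $o(1)$. By Poisson summation, the sum over the other tuples is a statistic of degree $K$. Its mean is therefore
\[
\int_{\R^n}f(x)\det\bigg(\frac{\sin\pi(x_j-x_k)}{N\sin(\pi(x_j-x_k)/N)}\bigg)_{j,k\le n}dx,
\]
which tends to the right-hand side of \eqref{sine} by dominated convergence.
\end{proof}

\section{Numerical aspects}
Some values of the extremal profile are
\[
\Phi(\tfrac12)\approx0.951,\quad\Phi(1)\approx0.820,\quad\Phi(2)\approx0.458,\quad\Phi(3)\approx0.184,\quad\Phi(4)\approx0.058.
\]
We have not optimized \eqref{lowerfixed}. At $B=y=1$ it equals $0.00183\ldots$, so the statistics of bandwidth one allow more than one zero in $550$ to lie at distance $1/\log T$ from the critical line.

At $a=0$ there is an upper bound without an error term, and it needs only the pair correlation. The argument is the rank and trace argument of Alp\"oge and Furman \cite{af}, which we write out for our setting.

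\begin{proposition}\label{paircorrelation}
Let $p_k=\sum_jz_j^k$. Suppose that a random configuration gives $|p_k|^2$ its CUE mean for $1\le k\le K$. Then
\[
\E X_0\le\frac{N^2(N^2-1)}{(K+1)(K+2)(K+3)}.
\]
\end{proposition}
\begin{proof}
Let $P=(K+1)(K+2)(K+3)$ and $w_k=6(k+1)(K+1-k)/P$, so that $\sum_{k=0}^Kw_k=1$. Put $\mathbf v(z)=(\sqrt{w_k}z^k)_{0\le k\le K}$ and
\[
G=\big(\sqrt{w_kw_l}\,p_{k-l}\big)_{0\le k,l\le K}=\sum_j\mathbf v(z_j)\mathbf v(z_j^*)^\dagger.
\]
Write $G=G_1+G_2$, where $G_1$ comes from the $s=N-X_0$ simple points on the circle. Then $G_1\ge0$ has trace $s$ and rank at most $s$. The Hermitian matrix $G_2$ has trace $X_0$. It has at most $X_0/2$ positive eigenvalues, since each multiple point on the circle and each pair $\{z,z^*\}$ accounts for at most one.

Let $\Pi$ be the projection on the positive eigenspace of $G_2$, and let $\Pi'$ be the projection on the sum of that space and the range of $G_1$. The matrix $U=\Pi+\Pi'$ satisfies
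\[
\tr G_1U\ge s,\qquad\tr G_2U\ge2X_0,\qquad\tr U^2\le2X_0+s.
\]
Hence $\tr G^2\ge2\tr GU-\tr U^2\ge N+X_0$.

The mean of $\tr G^2$ is its CUE mean. The right-hand side of \eqref{twopoint} is at most $W_N(0)|1-e^{i(\theta_1-\theta_2)}|^2$, and so
\[
\E X_0\le W_N(0)\int_\TT\Big|(1-e^{i\theta})\sum_{k=0}^Kw_ke^{ik\theta}\Big|^2d\theta=\frac{12W_N(0)}{P}.\qedhere
\]
\end{proof}

For $N=2$ this matches \eqref{casetwo} exactly. In general, Theorem \ref{main} shows that for the proportion of zeros on the critical line, all the higher correlations and mollified moments together can reduce the exceptional proportion of Proposition \ref{paircorrelation} only by a factor $1-o(1)$ as $B\to\infty$.

\section{Further remarks and future work}
We close with one consequence and some questions that our method leaves open.
\begin{enumerate}
\item[(1)] For $\eta=0$ the ensemble of Proposition \ref{construction} lives on the unit circle. Conjugation by a Haar matrix turns it into an exact unitary $K$-design, because the relevant characters are statistics of degree $K$. Conversely, every such design satisfies the hypothesis of Proposition \ref{paircorrelation}. The largest expected number of repeated eigenvalues in a unitary $K$-design is therefore asymptotic to $N^2(N^2-1)/K^3$ as $K/N\to\infty$.
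\item[(2)] We have not determined the limit of $\Delta(N,\lceil BN\rceil,0)/N$ for any fixed $B\ge1$, nor shown that it exists. The case $B=1$ is the most interesting one. The correct power of $1+y$ in Theorem \ref{exponent} is also open.
\item[(3)] The region of Rudnick and Sarnak is smaller than the cube. Our lower bounds apply to it, but Lemma \ref{deep} uses statistics outside it. Is the best exponent for that region smaller than $2$?
\item[(4)] The mean square in Lemma \ref{pairs} corresponds to a twisted fourth moment of $\zeta$ with an antisymmetric mollifier in two variables. It would be of interest to know what this mollifier gives at the lengths for which that moment can be evaluated.
\end{enumerate}

\end{document}
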